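\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\oo}{\overline{\Omega}}
\newcommand{\ot}{\Omega_T}
\newcommand{\io}{\int_\Omega}
\newcommand{\m}{\mathbf{m}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mnp}{(\m\cdot\nabla p)}
\newcommand{\mdiv}{\textup{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
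\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{clm}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Blow-up in a biological network formation model]{Finite time blow-up and life-span of solutions to a biological network formation model without diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35B44, 35B25, 35M33, 35Q92.}
\keywords{Biological network formation, cubic nonlinearity, finite time blow-up, life-span, vanishing diffusion.}

\begin{abstract}
We consider the Hu--Cai system $-\mdiv[(I+\m\otimes\m)\nabla p]=S(x)$, $\partial_t\m-D^2\Delta\m-E^2\mnp\nabla p+|\m|^{2(\gamma-1)}\m=0$ in a smooth bounded domain of $\RN$, $N\geq2$, when $D$ is zero or tends to zero. For $D=0$ we prove that smooth data can produce singularities in finite time. If $\gamma>1$, this occurs for every smooth $S\not\equiv0$ and for arbitrarily small data. If $\gamma=1$, it occurs as soon as the zero state is linearly unstable. We find the exact asymptotics of the shortest life-span for data of size $\ve$. For $\gamma>1$ and a positive source, blow-up data are dense among smooth compactly supported data. For every blow-up datum, the maximum of the conductance in the problem with $D>0$ tends to infinity on a fixed time interval as $D\to0$.
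\end{abstract}

\maketitle

\section{Introduction}
The veins of a leaf and the blood vessels of an animal adapt to the flow they carry. They widen where the flow is strong and decay where it is weak. Hu and Cai \cite{HC} turned this local rule into a model of network formation, whose continuous version is derived and analyzed in \cite{AAFM,HMP,HMPS}.

Let $\Omega\subset\RN$ be a bounded domain, $T>0$, and $\ot=\Omega\times(0,T)$. The unknowns are the pressure $p$ and the conductance vector $\m$, and the equations read
\begin{align}
-\mdiv\left[(I+\m\otimes\m)\nabla p\right]&=S(x)\quad\mbox{in $\ot$,}\label{e1}\\
\partial_t\m-D^2\Delta\m-E^2\mnp\nabla p+|\m|^{2(\gamma-1)}\m&=0\quad\mbox{in $\ot$,}\label{e2}
\end{align}
together with
\begin{align}
p=0,\ \ D\m&=0\quad\mbox{on $\partial\Omega\times(0,T)$,}\label{e3}\\
\m(\cdot,0)&=\m_0\quad\mbox{in $\Omega$.}\label{e4}
\end{align}
Here $D\geq0$ is a number, so that $\m$ has a boundary condition only if $D>0$. The case $D=0$ is the pure adaptation law, and it is central to pattern formation. The zero state is stable for large $D$, patterns appear for small $D$, and the steady states used in \cite{HMP,HMPS} to explain them are those of the system with $D=0$. Throughout the paper we assume:
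\begin{enumerate}
\item[(H1)] $N\geq2$ and $\partial\Omega$ is $C^\infty$;
\item[(H2)] $S\in C^\infty(\oo)$ and $S\not\equiv0$;
\item[(H3)] $E>0$ and $\gamma\geq1$.
\end{enumerate}
We write $\|\cdot\|_{q,\Omega}$ for the norm of $L^q(\Omega)$, and we use the same notation for spaces of scalar and of vector functions.

The system is the gradient flow of
$$\mathcal{E}(\m)=\frac12\io\left(D^2|\nabla\m|^2+\frac1\gamma|\m|^{2\gamma}+E^2|\nabla p|^2+E^2\mnp^2\right)dx.$$
For $D>0$, a \emph{weak solution} is a distributional solution with $\m,p\in L^\infty(0,T;W_0^{1,2}(\Omega))$ which satisfies \eqref{e4} and
\begin{equation}\label{energy}
\mathcal{E}(\m(\cdot,t))+\int_0^t\io|\partial_t\m|^2dxds\leq\mathcal{E}(\m_0).
\end{equation}
Haskovec, Markowich, and Perthame \cite{HMP}, working with $N\leq3$, constructed such solutions globally in time. Much of the later work asks whether singularities can form. There are none if $D>0$ and $N\leq2$ \cite{HMP,X2,X4}. In higher dimensions one has partial regularity theorems \cite{LX,X1}, a blow-up criterion \cite{L}, and lower bounds for the life-span \cite{X1,X3}. Our starting point is the paper of Xu \cite{X1}, which shows that small data give a long life-span and contrasts this with the Fujita phenomenon, where arbitrarily small smooth data blow up. As far as we know, no solution that blows up has been found for any $D\geq0$. (The one-dimensional breakdown in \cite{HMPS} is of another kind. There $\gamma<\frac12$, and $\m$ reaches zero, where the decay term is singular.)

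We shall show that blow-up does occur when $D=0$, in every dimension $N\geq2$. In this case \eqref{e2} is an ordinary differential equation for each $x$, which suggests the following notions.

\begin{definition}
Let $D=0$. We call $(\m,p)$ a \emph{bounded solution} in $\ot$ if:
\begin{enumerate}
\item[(D1)] $\m\in L^\infty(\ot)$ and $p\in L^\infty(0,T;W_0^{1,2}(\Omega))$;
\item[(D2)] \eqref{e1} holds weakly for a.e. $t$;
\item[(D3)] for a.e. $x$ the function $\m(x,\cdot)$ is absolutely continuous on $[0,T]$ and satisfies \eqref{e2} and \eqref{e4}.
\end{enumerate}
We call it a \emph{strong solution} if, in addition,
\begin{enumerate}
\item[(D4)] $\m,\nabla p\in L^\infty(0,T;C^{1/2}(\oo))$.
\end{enumerate}
We say that $\m_0$ is a \emph{blow-up datum}, with time $T$, if there is no bounded solution in $\ot$.
\end{definition}

The state $\m=0$ has the pressure $p_*$ given by $-\Delta p_*=S$ in $\Omega$, $p_*=0$ on $\partial\Omega$. Its linear growth rate is
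$$\lambda_*=E^2\|\nabla p_*\|_{\infty,\Omega}^2-\kappa,\qquad\mbox{where $\kappa=1$ if $\gamma=1$, and $\kappa=0$ if $\gamma>1$.}$$
The local theory is routine, and we prove it at the end of Section \ref{sec2}.

\begin{proposition}\label{local}
Let $D=0$ and $\m_0\in C^{1/2}(\oo)$. There is a unique strong solution on a maximal interval $[0,T^*)$, $T^*=T^*(\m_0)>0$. If $T^*<\infty$, then
\begin{equation}\label{crit}
\int_0^{T^*}\|\nabla p\|^2_{\infty,\Omega}\,dt=\infty.
\end{equation}
For each $\lambda>\lambda_*$ there is a $\sigma>0$ such that $T^*>T$ whenever $\max\{1,e^{\lambda T}\}\|\m_0\|_{C^{1/2}(\oo)}\leq\sigma$.
\end{proposition}

Our main result is the following.

\begin{theorem}\label{main}
Let \textup{(H1)-(H3)} hold, and suppose $\lambda_*>0$. Fix $\lambda\in(0,\lambda_*)$ and an integer $n\geq1$. For every sufficiently small $\ve>0$ there is a blow-up datum $\m_0\in C_c^\infty(\Omega)$ with
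$$\|\m_0\|_{C^n(\oo)}\leq\ve\qquad\mbox{and with time}\qquad T=\frac1\lambda\ln\frac1\ve.$$
In particular, $T^*(\m_0)\leq T$ and \eqref{crit} holds.
\end{theorem}

If $\gamma>1$, then $\lambda_*>0$ is automatic. Thus arbitrarily small smooth data blow up, however weak the source and however large the decay exponent. This is false for $N=1$, where $|p_x|\leq\|S\|_{1,\Omega}$. The time in the theorem is optimal.

\begin{theorem}\label{span}
Let \textup{(H1)-(H3)} hold and $n\geq1$. Set
$$\mathcal{T}(\ve)=\inf\left\{T^*(\m_0):\ \m_0\in C_c^\infty(\Omega),\ \|\m_0\|_{C^n(\oo)}\leq\ve\right\}.$$
If $\lambda_*>0$, then $\mathcal{T}(\ve)/\ln\frac1\ve\to1/\lambda_*$ as $\ve\to0$. If $\lambda_*<0$, then $\mathcal{T}(\ve)=\infty$ for small $\ve$.
\end{theorem}

Blow-up is not confined to a neighborhood of the zero state. Denote by $\mathbb{X}$ the closure of $C_c^\infty(\Omega)$ in $C^\infty(\oo)$. This is a Fr\'echet space.

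\begin{theorem}\label{dense}
Let \textup{(H1)-(H3)} hold. Assume:
\begin{enumerate}
\item[\textup{(H4)}] $\gamma>1$, $S\geq0$ in $\Omega$, and $S>0$ at some point of $\partial\Omega$.
\end{enumerate}
Then the blow-up data in $C_c^\infty(\Omega)$ are dense in $\mathbb{X}$. Moreover, the data for which the problem with $D=0$ has a solution with $\m\in L^\infty(\Omega\times(0,\infty))$ form a set of the first category in $\mathbb{X}$.
\end{theorem}

The singularities can also be detected in the parabolic problem.

\begin{theorem}\label{limit}
Let \textup{(H1)-(H3)} hold, and let $\m_0\in\mathbb{X}$ be a blow-up datum with time $T$. For $D>0$ let $(\m_D,p_D)$ be any weak solution of \eqref{e1}-\eqref{e4}. Then
$$\lim_{D\to0}\|\m_D\|_{\infty,\ot}=\infty.$$
\end{theorem}

Thus no maximum estimate for $\m$ can be uniform in $D$, even in the plane and for a fixed small smooth datum. We do not settle whether blow-up occurs for a fixed $D>0$ when $N\geq3$, and we do not treat $\gamma<1$. Our data contain very small seeds at very small scales, which diffusion or a sublinear decay term would erase. Nor do we claim that $\m$ is already unbounded at the first singular time $T^*$.

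The mechanism is that of a lightning rod. A constant conductance inside an ellipsoid, placed in a uniform pressure gradient, is an exact solution, because the field inside is uniform again. This property of ellipsoids is classical \cite{E,K}. If the ellipsoid is a thin needle with conductance of size $u$, then the field just beyond its tip is multiplied by $1+u^2$. We put a much smaller needle there, and so on. To leading order, the field $z_k$ at the $k$-th needle and its amplitude $u_k$ obey
\begin{equation}\label{toy}
u_k'=\left(E^2z_k^2-u_k^{2\gamma-2}\right)u_k,\qquad z_{k+1}=(1+u_k^2)z_k.
\end{equation}
Smooth data cannot be constant on the needles, and we have no pointwise control of the layers where they are cut off. We therefore use an $L^2$ stability estimate whose constants do not depend on the solution. Roughly speaking, while a needle grows to amplitude $u$, its relative error grows by the factor $e^{cu^3}$, whereas the next needle grows by $e^{cu^4}$. This gap allows the seeds to be smaller than every power of their length scales.

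Field amplification along a chain of shrinking inclusions is known in optics \cite{LSB}. The plan of producing blow-up from a sequence of layers, each amplifying the next, is due to C\'ordoba and Mart\'inez-Zoroa in fluid mechanics; see \cite{CM}, and \cite{Da,Z} for the unforced porous media equation. In contrast with those works, we do not construct the singular solution. We write down the datum and show that a bounded solution would have to follow \eqref{toy}.

Section \ref{sec2} contains the elliptic estimates and the local theory. The chain of needles is analyzed in Section \ref{sec3}, and the four theorems are deduced in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}
On replacing $(p,S)$ by $(Ep,ES)$, we may assume from now on that $E=1$. Put
$$\F(\m)=|\m|^{2(\gamma-1)}\m,\qquad\bj=\mnp\m.$$
The map $\F$ is locally Lipschitz, and
\begin{equation}\label{mono}
(\F(\m)-\F(\bmu))\cdot(\m-\bmu)\geq\kappa|\m-\bmu|^2.
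\end{equation}
The letter $c$ stands for positive constants that may change from line to line. In this section $\|\cdot\|$ is the norm of $C^{1/2}(\oo)$.

\begin{lemma}\label{ell}
Let $|\m|\leq M$ in $\Omega$, and let $p\in W_0^{1,2}(\Omega)$ solve \eqref{e1}.
\begin{enumerate}
\item[\textup{(i)}] $\|\nabla p\|_{2,\Omega}+\|\m\cdot\nabla p\|_{2,\Omega}+\|p\|_{\infty,\Omega}\leq c(\Omega,S)$, and $p\geq0$ if $S\geq0$.
\item[\textup{(ii)}] $\|\nabla p\|_{s,\Omega}\leq c$ for some $s>2$ and $c$ depending only on $M,\Omega,S$.
\item[\textup{(iii)}] If $|\tilde\m|\leq M$ and $\tilde p$ is the corresponding pressure, then
$$\|\nabla(p-\tilde p)\|_{2,\Omega}\leq2M\big\||\m-\tilde\m||\nabla\tilde p|\big\|_{2,\Omega}.$$
\item[\textup{(iv)}] $\|\nabla p\|$ is bounded in terms of $\|\m\|$, and $\|\nabla(p-p_*)\|\leq c\|\m\|^2$ if $\|\m\|\leq1$. Moreover,
\begin{equation}\label{tame}
\|\nabla p\|\leq c(M,\Omega,S)(1+\|\m\|)(1+\|\nabla p\|_{\infty,\Omega}).
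\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by testing with $p$ and with $(\pm p-k)^+$, $k\geq 0$. Only $I+\m\otimes\m\geq I$ is used, so the constant does not involve $M$. Part (ii) is Meyers' theorem \cite{M}. For (iii), test the difference of the two equations with $p-\tilde p$. The first two assertions in (iv) are the $C^{1,\alpha}$ Schauder estimates (\cite{GT}, Section 8.11), applied to \eqref{e1} and to $-\Delta(p-p_*)=\mdiv\,\bj$.

To get \eqref{tame}, use the local interior and boundary estimates on balls of radius $r=r_0(\Omega)(1+\|\m\|)^{-2}$. After rescaling, the coefficients have H\"older norm at most $c(M)$. Hence the H\"older seminorm of $\nabla p$ on the concentric half balls is at most $cr^{-1/2}(1+\|\nabla p\|_{\infty,\Omega})$. For pairs of points at a distance larger than $cr$ the same bound is trivial.
\end{proof}

\begin{lemma}\label{basic}
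Let $(\m,p)$ be a bounded solution. Then $\m\in C([0,T];L^2(\Omega))$, and we may take $p\in C([0,T];W_0^{1,2}(\Omega))$. Furthermore, $\m(\cdot,t)=0$ a.e. on $\{\m_0=0\}$, and
\begin{equation}\label{jone}
\|\bj(\cdot,t)\|_{1,\Omega}\leq c(\Omega,S)\left(\|\m_0\|_{2,\Omega}+\sqrt t\right).
\end{equation}
\end{lemma}
\begin{proof}
The continuity follows from $\partial_t\m\in L^1(\ot)$, the boundedness of $\m$, and Lemma \ref{ell}(iii). We have $\partial_t|\m|^2\leq2\mnp^2\leq2|\nabla p|^2|\m|^2$, and $|\nabla p(x,\cdot)|^2\in L^1(0,T)$ for a.e. $x$. Thus zeros of $\m$ persist. By Lemma \ref{ell}(i), we also have $\|\m(\cdot,t)\|_{2,\Omega}^2\leq\|\m_0\|_{2,\Omega}^2+ct$, which gives \eqref{jone}.
\end{proof}

Let $K$ be the fundamental solution of $\Delta$ in $\RN$. For a compactly supported vector field $\mathbf{b}\in L^2(\RN)$ set $\V[\mathbf{b}]=-\mdiv(K*\mathbf{b})$. Then $-\Delta\V[\mathbf{b}]=\mdiv\,\mathbf{b}$, and $-\nabla\V[\mathbf{b}]$ is the orthogonal projection of $\mathbf{b}$ onto the gradients in $L^2(\RN)$. Therefore
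\begin{equation}\label{proj}
\int_{\RN}|\nabla\V[\mathbf{b}]|^2dx=-\int_{\RN}\mathbf{b}\cdot\nabla\V[\mathbf{b}]\,dx.
\end{equation}
Let $\e=(1,0,\cdots,0)$, and split vectors as $x=x^\parallel\e+x^\perp$ with $x^\parallel=x\cdot\e$. For $P\in\RN$, $\ell>0$, and $a\in(0,1)$ we call
$$U(P,\ell,a)=\left\{x:\ |(x-P)^\parallel|^2+a^{-2}|(x-P)^\perp|^2<\ell^2\right\}$$
a \emph{needle}. The point $P'=P+(1+a^3)\ell\e$ lies just beyond its tip.

\begin{lemma}\label{needle}
Let $U=U(P,\ell,a)$. There is a matrix $H=\textup{diag}(n_1,n_2,\cdots,n_2)$, with $0\leq n_1\leq a$ and $0\leq n_2\leq1$, such that for each constant vector $\mathbf{b}$
$$\nabla\V[\mathbf{b}1_U]=-H\mathbf{b}\ \ \mbox{in $U$},\qquad\left|\nabla\V[\mathbf{b}1_U](P')+H\mathbf{b}-\mathbf{b}^\parallel\e\right|\leq c(N)a|\mathbf{b}|.$$
\end{lemma}
\begin{proof}
We may take $P=0$ and $\ell=1$. We have $\nabla\V[\mathbf{b}1_U]=-(\nabla^2\Phi)\mathbf{b}$ with $\Phi=K*1_U$. Put $a_1=1$ and $a_i=a$ for $i\geq2$. The classical formula for the attraction of an ellipsoid \cite{DF,K} is
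$$\partial_{x_i}\Phi(x)=x_iA_i(\zeta(x)),\qquad A_i(\zeta)=\frac{a^{N-1}}2\int_\zeta^\infty\frac{ds}{(a_i^2+s)(1+s)^{1/2}(a^2+s)^{(N-1)/2}},$$
where $\zeta=0$ in $U$ and $\sum x_i^2/(a_i^2+\zeta)=1$ outside $U$. (It holds for all $N\geq2$: the right-hand side is a continuous gradient field which vanishes at infinity and has divergence $1_U$.) Hence $\nabla^2\Phi=H$ in $U$, with $n_i=A_i(0)$, $n_1+(N-1)n_2=1$, and
$$n_1\leq\frac a2\int_0^\infty s^{-1/2}(1+s)^{-3/2}ds=a.$$
For $\rho>1$ we have $\zeta(\rho\e)=\rho^2-1$, so that
$$\partial_{x_1}^2\Phi(\rho\e)=A_1(\rho^2-1)-\frac1\rho\left(1+\frac{\rho^2-1}{a^2}\right)^{-(N-1)/2}.$$
This equals $-1+O(a)$ at $\rho=1+a^3$. By symmetry, $\nabla^2\Phi(P')$ is diagonal and its last $N-1$ entries coincide. Its trace is zero. Thus $\nabla^2\Phi(P')=H-\e\otimes\e+O(a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Write the problem as $\partial_t\m=\mathcal{F}(\m)$, where $\mathcal{F}(\m)=\mnp\nabla p-\F(\m)$. By Lemma \ref{ell}, on each bounded subset of $C^{1/2}(\oo)$ the map $\mathcal{F}$ is bounded in $C^{1/2}(\oo)$ and Lipschitz for the $L^2$ norm. Apply the contraction principle in the closed set
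$$\left\{\m\in C([0,T];L^2(\Omega)):\ \|\m(\cdot,t)\|\leq\|\m_0\|+1\mbox{ for all $t$}\right\}.$$
This gives existence for a time depending only on $\|\m_0\|$, and the Lipschitz bound gives uniqueness. So $\|\m\|$ is unbounded on $[0,T^*)$ if $T^*<\infty$.

Suppose that $T^*<\infty$ and \eqref{crit} fails. Then $\m$ is bounded, because $\partial_t|\m|^2\leq2|\nabla p|^2|\m|^2$. By \eqref{tame},
$$\|\mathcal{F}(\m)\|\leq c(1+\|\nabla p\|_{\infty,\Omega}^2)(1+\|\m\|).$$
Gronwall's inequality now bounds $\|\m\|$, a contradiction.

Finally, let $\mathcal{L}=\nabla p_*\otimes\nabla p_*-\kappa I$. Lemma \ref{ell}(iv) shows that $\|\mathcal{F}(\m)-\mathcal{L}\m\|=o(\|\m\|)$ as $\|\m\|\to0$. The matrix $e^{t\mathcal{L}}$ has $C^1(\oo)$ norm at most $c(1+t)e^{\lambda_*t}$. By Duhamel's formula and Gronwall's inequality, $\|\m(\cdot,t)\|\leq ce^{\lambda t}\|\m_0\|$ as long as $\|\m\|$ stays below a small number depending on $\lambda$. The last assertion follows.
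\end{proof}

\section{Blow-up along a chain of needles}\label{sec3}
We start with a single needle $U$ and its matrix $H$. Given $\g\in C([0,T];\RN)$ and $u_0\in(0,1]$, define $\bmu(t)$ by
\begin{equation}\label{ode}
\bmu'=q\f-\F(\bmu),\quad\bmu(0)=u_0\e,\qquad\mbox{where}\quad q=\frac{\bmu\cdot\g}{1+\bmu\cdot H\bmu},\quad\f=\g-qH\bmu.
\end{equation}
Observe that $q=\bmu\cdot\f$. By Lemma \ref{needle}, $\f$ is the pressure gradient inside a needle of conductance $\bmu$ placed in the field $\g$. Since $(|\bmu|^2)'\leq2q^2\leq2|\g|^2|\bmu|^2$, the solution exists on $[0,T]$. By uniqueness it never vanishes. Set
$$u=|\bmu|,\qquad\bom=\frac{\bmu}{u},\qquad y=\bom\cdot\f,\qquad\bd=\f-y\bom.$$
The growth of errors will be measured by the nondecreasing function
$$\mathcal{I}(t)=\int_0^t\left[|\f|^2(u+u^3)+|\bd|^2+(u^{2\gamma-2}-\kappa)\right]ds.$$
The definitions give $q=uy$, $|\f|^2=y^2+|\bd|^2$, and
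\begin{equation}\label{ueq}
u'=(y^2-u^{2\gamma-2})u,\qquad\bom'=y\bd,\qquad u^3\leq1+3\mathcal{I},\qquad|\f-\g|\leq|q|u\leq u^2|\g|.
\end{equation}

The first lemma says that a needle does not amplify the transversal part of the field.

\begin{lemma}\label{align}
For each $t$ we have $\|\f^\perp\|_{2,(0,t)}\leq\|\g^\perp\|_{2,(0,t)}$. If $\|\g^\perp\|_{2,(0,t)}\leq\beta\leq\frac12$, then $\bom^\parallel\geq\frac12$ on $[0,t]$ and $\|\bd\|_{2,(0,t)}\leq4\beta$.
\end{lemma}
\begin{proof}
Since $\bmu^\perp(0)=0$ and $(|\bmu^\perp|^2)'\leq2q\bmu^\perp\cdot\f^\perp$, we have $\int_0^tq\bmu^\perp\cdot\f^\perp ds\geq0$. The first assertion follows on squaring $\g^\perp=\f^\perp+n_2q\bmu^\perp$. Next,
$$(|\bom^\perp|^2)'=2y\bom^\perp\cdot\f^\perp-2y^2|\bom^\perp|^2\leq|\f^\perp|^2-y^2|\bom^\perp|^2.$$
Hence $|\bom^\perp|\leq\beta$ on $[0,t]$ and $\|y\bom^\perp\|_{2,(0,t)}\leq\beta$. Thus $\bom^\parallel\geq\frac12$ by continuity, and $\|\bd^\perp\|_{2,(0,t)}\leq2\beta$. Finally, $\bd\cdot\bom=0$ implies $|\bd^\parallel|\leq|\bd^\perp|$.
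\end{proof}

The next lemma is the key estimate. It is essential that the bound on $\m$ does not enter the conclusion.

\begin{lemma}\label{stab}
Let $\m\in L^\infty(U\times(0,T))$ and $\bxi\in C([0,T];L^2(U))$ satisfy, in $U\times(0,T)$,
$$\partial_t\m=(\m\cdot\bxi)\bxi-\F(\m),\qquad\bxi=\g+\br+\nabla v,\qquad v=\V[(\m\cdot\bxi)\m1_U],$$
where $|\br|\leq\eta\leq1$. Suppose that $u,|\f|\leq\Lambda$ on $[0,t]$, with $\Lambda\geq1$ and $\eta\Lambda^2t\leq1$. Put
$$Z=\frac1{u^2|U|}\int_U|\m-\bmu|^2dx,\qquad\pi=v-\V[q\bmu1_U].$$
Then, with an absolute constant $c_0$,
\begin{align}
Z(t)&\leq c_0\left(Z(0)+\eta\Lambda^2t\right)e^{c_0\mathcal{I}(t)},\label{st1}\\
\|\nabla\pi(\cdot,t)\|_{2,\RN}&\leq c_0\Lambda^3\left(\sqrt{Z(t)}+\eta\right)|U|^{1/2}.\label{st2}
\end{align}
\end{lemma}
\begin{proof}
After a dilation we may assume $|U|=1$. Let $\w=\m-\bmu$ and $W=\|\w\|_{2,U}$. By Lemma \ref{needle}, in $U$ we have $\bxi=\f+\br+\nabla\pi$. Consequently,
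$$\m\cdot\bxi=q+A+B,\qquad\mbox{where}\quad A=\w\cdot\f+\m\cdot\br,\quad B=\m\cdot\nabla\pi.$$
Apply \eqref{proj} to $\pi=\V[((A+B)\m+q\w)1_U]$ to get
\begin{equation}\label{xid}
X^2:=\int_{\RN}|\nabla\pi|^2dx+\int_UB^2dx=-\int_UAB\,dx-q\int_U\w\cdot\nabla\pi\,dx.
\end{equation}
Thus $X\leq\|A\|_{2,U}+|q|W$. Since $|q|\leq u|\f|$, we obtain
\begin{equation}\label{xest}
\|A\|_{2,U}\leq|\f|W+\eta(W+u),\qquad X\leq|\f|(1+u)W+\eta(W+u).
\end{equation}
This proves \eqref{st2}, because $W=u\sqrt Z$.

We turn to the equation for $\w$. From $\bxi\cdot\w=A+B-\bmu\cdot(\br+\nabla\pi)$ we find
$$\left[(\m\cdot\bxi)\bxi-q\f\right]\cdot\w=(A+B)^2-(A+B)\,\bmu\cdot(\br+\nabla\pi)+q\,\w\cdot(\br+\nabla\pi).$$
Use \eqref{xid} to eliminate $\int_UAB\,dx$. This gives
$$\int_U(A+B)^2dx=\|A\|_{2,U}^2+\|B\|_{2,U}^2-2X^2-2q\int_U\w\cdot\nabla\pi\,dx\leq\|A\|_{2,U}^2+2|q|WX.$$
Together with \eqref{mono} and \eqref{xest}, the last two formulas yield
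\begin{align*}
\frac12(W^2)'+\kappa W^2&\leq\|A\|_{2,U}^2+3u|\f|W(X+\eta)+u\left(\|A\|_{2,U}+X\right)(X+\eta)\\
&\leq|\f|^2W^2+c|\f|^2(u+u^3)W^2+c\eta\Lambda^2(W^2+u^2).
\end{align*}
The term $|\f|^2W^2$ has coefficient one, so it is almost cancelled when we divide by $u^2$. Indeed, \eqref{ueq} and $|\f|^2-y^2=|\bd|^2$ give
$$Z'\leq c\,\mathcal{I}'Z+c\eta\Lambda^2(Z+1),$$
and \eqref{st1} follows from Gronwall's inequality.
\end{proof}

We now build the chain. Fix
$$b=c_0+12N+22,\qquad Q=(N+1)(b+12)+1.$$
Let $J\geq1$ be an integer, to be chosen below, and let $L$ be a large parameter. All later statements are for $L$ sufficiently large, and the constants $c$ do not depend on $L$, on $k$, or on the solution. Set
$$\Gamma_k=Q^k\sqrt L,\qquad\delta_k=e^{-\Gamma_k}\qquad(k\geq0).$$
Starting from a point $P_1$, define for $k\geq1$
$$\ell_k=\delta_k^b,\qquad U_k=U(P_k,\ell_k,\delta_k^4),\qquad r_{k+1}=\delta_k^{b+12},\qquad P_{k+1}=P_k+(\ell_k+r_{k+1})\e.$$
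Thus $P_{k+1}$ is the point $P'$ of the needle $U_k$. Write $\U_k=\bigcup_{i\geq k}U_i$. Since $\delta_{k+1}=\delta_k^Q$, the needles are disjoint, and
\begin{equation}\label{geom}
\U_k\subset B_{2\ell_k}(P_k)\subset B_{2\ell_1}(P_1),\qquad\textup{dist}(P_k,U_i)\geq r_k\geq8\ell_k\quad\mbox{for $i<k$.}
\end{equation}
Pick $\chi_k\in C_c^\infty(U_k)$ with $0\leq\chi_k\leq1$, $\chi_k=1$ on $U(P_k,(1-\ell_k)\ell_k,\delta_k^4)$, and $\|\chi_k\|_{C^n}\leq c(n)\delta_k^{-(2b+4)n}$ for all $n$. Our datum is
$$\bphi_L=e^{-L}\sum_{k=1}^\infty\alpha_k\chi_k\,\e,\qquad\alpha_k=\begin{cases}1&\mbox{if $k\leq J$,}\\ \delta_k^k&\mbox{if $k>J$.}\end{cases}$$
If $k>\max\{J,(2b+4)n+1\}$, then $\alpha_k\|\chi_k\|_{C^n}\leq c(n)\delta_k$. Hence $\bphi_L\in C_c^\infty(\RN)$ and
\begin{equation}\label{small}
\|\bphi_L\|_{C^n}\leq e^{-L+c(n,J)\sqrt L}\quad\mbox{for each $n$.}
\end{equation}
In the rest of this section we consider data such that
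\begin{equation}\label{data}
B_{\delta_0}(P_1)\subset\Omega,\qquad\m_0=\bphi_L\ \mbox{ in $B_{\delta_0}(P_1)$.}
\end{equation}
For a bounded solution, Lemma \ref{basic} shows that $\bj=0$ on $B_{\delta_0}(P_1)\setminus\U_1$. Define
$$v_k=\V[\bj1_{U_k}],\qquad V_k=\V[\bj1_{\U_k}],\qquad h_k=p-V_k.$$
Thus $h_1$ is the part of the pressure that is not generated by the chain. The tail of the chain has little influence at a distance, whatever the solution does there.

\begin{lemma}\label{screen}
Let \eqref{data} hold and let $(\m,p)$ be a bounded solution. Then
$$|\nabla^iV_k(x,t)|\leq c\,\ell_k|x-P_k|^{1-N-i}\quad\mbox{for $|x-P_k|\geq8\ell_k$ and $0\leq i\leq3$.}$$
\end{lemma}
\begin{proof}
Take $\zeta\in C_c^\infty(B_{4\ell_k}(P_k))$ with $\zeta=1$ on $B_{2\ell_k}(P_k)$ and $|\nabla\zeta|\leq c/\ell_k$. For a smooth $\varphi$, test \eqref{e1} with $\psi=\zeta(\varphi-\varphi(P_k))$. By \eqref{geom} and Lemma \ref{ell}(i),
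$$\left|\int_{\U_k}\bj\cdot\nabla\varphi\,dx\right|=\left|\io(S\psi-\nabla p\cdot\nabla\psi)dx\right|\leq c\,\ell_k^{N/2}\|\nabla\varphi\|_{\infty,B_{4\ell_k}(P_k)}.$$
Now let $\varphi$ be a component of $(\nabla^iK)(x-\cdot)$, and recall that $N\geq2$.
\end{proof}

\begin{proposition}\label{trigger}
Let $G_0,C_0,\lambda>0$ satisfy $\lambda<G_0^2-\kappa$. There is a $J=J(N,\gamma,G_0)$ such that the following holds for all large $L$, with $T=L/\lambda$. If \eqref{data} holds and $\|\m_0\|_{2,\Omega}\leq C_0$, then there is no bounded solution in $\ot$ which satisfies, for all $t\in[0,T]$,
\begin{equation}\label{outer}
G_0\leq\partial_{x_1}h_1(P_1,t)\leq C_0,\qquad|(\nabla h_1(P_1,t))^\perp|\leq C_0\delta_0,\qquad\|\nabla^2h_1\|_{\infty,B_{2\ell_1}(P_1)}\leq C_0.
\end{equation}
\end{proposition}

\begin{proof}
We first choose the constants. Take $R\geq20$ so large that
\begin{equation}\label{mk}
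M_k:=\left(\frac{RQ^k}{20}\right)^{\frac1{2\gamma+1}}>192(k+5)Q\quad\mbox{for all $k\geq1$.}
\end{equation}
Define $Y_1=G_0$ and $Y_{k+1}=(1+\sigma_k^2)Y_k$, where $\sigma_k=\frac14Y_k^{1/(\gamma-1)}$ if $\gamma>1$, and $\sigma_k=Y_k$ if $\gamma=1$. In both cases
$$\nu_k:=Y_k^2-(2\sigma_k)^{2\gamma-2}>0.$$
We have $Y_k\to\infty$, hence $\sigma_k\to\infty$, hence $Y_{k+1}/Y_k\to\infty$. So we can fix $J$ with
\begin{equation}\label{jdef}
\sigma_JY_J^2>2RQ^J.
\end{equation}

Suppose that a bounded solution satisfies \eqref{outer}. Set
$$\g_k(t)=\nabla h_k(P_k,t),\qquad G(t)=\g_1^\parallel(t).$$
Let $\bmu_k$ solve \eqref{ode} for the needle $U_k$, the field $\g_k$, and $u_0=\alpha_ke^{-L}$. We attach the index $k$ to all the associated quantities. Note that $\g_k$ is read off from the actual solution. Our first claim relates consecutive needles.

\begin{clm}\label{transfer}
If $\mathcal{I}_k(t)\leq\Gamma_k$, then at time $t$
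$$\|\m\|_{\infty,U_k}\geq\frac{u_k}2,\qquad|\f_k^\parallel-\g_k^\parallel|\leq\delta_k,\qquad\left|\g_{k+1}-\f_k-q_k\bmu_k^\parallel\e\right|\leq\delta_k.$$
\end{clm}
\begin{proof}
We begin with a crude bound, valid on all of $[0,T]$:
\begin{equation}\label{crude}
|\nabla h_k|+|\nabla^2h_k|\leq\delta_k^{-1}\quad\mbox{in $B_{2\ell_k}(P_k)$.}
\end{equation}
For $k=1$ it follows from \eqref{outer}. For $k\geq2$ write $h_k=h_1+\sum_{i<k}v_i$. By \eqref{jone} and \eqref{geom}, the left-hand side is at most $c\sqrt T\,r_k^{-N-1}=c\sqrt T\,\delta_{k-1}\delta_k^{-1}$, which proves \eqref{crude}.

Write $\delta=\delta_k$. In $U_k$ we have $\nabla p=\g_k+\br+\nabla v_k$, where $\br=\nabla h_k-\g_k+\nabla V_{k+1}$. By \eqref{crude} and Lemma \ref{screen},
$$|\br|\leq\delta^{b-1}+c\,\ell_{k+1}r_{k+1}^{-N}\leq2\delta^{b-1}=:\eta.$$
On $[0,t]$, \eqref{ueq} gives $1+u_k^2\leq\delta^{-1}$. Hence $u_k$, $|\f_k|$, and $|q_k|u_k$ are at most $\Lambda:=\delta^{-2}$. In particular, $|\f_k^\parallel-\g_k^\parallel|\leq\delta^4|q_k|u_k\leq\delta^2$.

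Apply Lemma \ref{stab} with $\bxi=\nabla p$. Since $Z(0)\leq N\ell_k$ and $T\leq\delta^{-1}$, we get
$$Z(t)\leq c\delta^{b-6-c_0}=c\delta^{12N+16}.$$
Thus $\|\m\|_{\infty,U_k}\geq(1-\sqrt Z)u_k\geq u_k/2$. The function $\pi=v_k-\V[q_k\bmu_k1_{U_k}]$ is harmonic in $B_{r_{k+1}}(P_{k+1})$. By \eqref{st2},
$$|\nabla\pi(P_{k+1})|\leq c\left(\frac{\ell_k}{r_{k+1}}\right)^{N/2}\Lambda^3\left(\sqrt Z+\eta\right)\leq c\,\delta^{-6N}\delta^{-6}\delta^{6N+8}=c\delta^2.$$
Finally, $h_{k+1}=h_k+v_k$. So \eqref{crude} and Lemma \ref{needle} give
$$\g_{k+1}=\nabla h_k(P_{k+1})+\nabla v_k(P_{k+1})=\g_k-q_kH_k\bmu_k+q_k\bmu_k^\parallel\e+O(\delta^2).$$
This is the last assertion.
\end{proof}

The needles stay small for a long time, and then grow within a short window. To describe this, put
$$\theta(t)=\exp\left(-L+\int_0^t(G^2-\kappa)ds\right),\qquad\tau=\frac{\sqrt L}R.$$
Define $T_0$ by $\theta(T_0)=1/L$, and let $T_1=T_0+\tau$. Since $T_0\leq L/(G_0^2-\kappa)$, we have $T_1\leq T$. Introduce the nonincreasing sequence of times
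$$s_0=T_1,\qquad s_k=\max\left\{t\in[0,s_{k-1}]:\ \mathcal{I}_k(t)\leq\Gamma_k\right\}.$$
We say that the $k$-th needle \emph{fires} if $\mathcal{I}_k(s_k)=\Gamma_k$. If it does not fire, then $s_k=s_{k-1}$.

On $[0,s_k]$ Claim \ref{transfer} applies to the first $k$ needles. Combining it with Lemma \ref{align}, we have
$$\|\g_{k+1}^\perp\|_{2,(0,s_k)}\leq\|\g_k^\perp\|_{2,(0,s_{k-1})}+\delta_k\sqrt T.$$
By \eqref{outer}, all these norms are at most $\beta:=(C_0+1)\delta_0\sqrt T$. Call a quantity \emph{negligible} if it is $O(L^{-n})$ for every $n$. Then $\beta$ is negligible, and Lemma \ref{align} yields
\begin{equation}\label{dk}
\bom_k^\parallel\geq\frac12\ \mbox{ on $[0,s_{k-1}]$},\qquad\|\bd_k\|_{2,(0,s_{k-1})}\leq4\beta.
\end{equation}
Let $z_k=y_k\bom_k^\parallel$. Then $\f_k^\parallel=z_k+\bd_k^\parallel$ and $q_k\bmu_k^\parallel=u_k^2z_k$, and $\frac12|y_k|\leq|z_k|\leq|y_k|$ on $[0,s_{k-1}]$. Claim \ref{transfer} and \eqref{dk} now give the rigorous form of \eqref{toy}:
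\begin{equation}\label{chain}
\|z_1-G\|_{2,(0,s_1)}\leq5\beta,\qquad\left\|z_{k+1}-(1+u_k^2)z_k\right\|_{2,(0,s_{k+1})}\leq10\beta.
\end{equation}

\begin{clm}\label{wait}
For each $k\geq1$ we have $s_k\geq T_0$, $\mathcal{I}_k(T_0)\leq1$, and $\frac12\alpha_k\theta\leq u_k\leq2\alpha_k\theta$ on $[0,T_0]$.
\end{clm}
\begin{proof}
Assume this for all indices $i<k$, and work on $[0,T_0]$. Claim \ref{transfer} and \eqref{ueq} give $|\g_{i+1}-\g_i|\leq2u_i^2|\g_i|+\delta_i$ for $i<k$. We have $\sum_{i<k}u_i^2\leq4(J+1)\theta^2\leq1$ and $\sum_{i\geq1}\delta_i\leq\delta_0$. It follows first that $|\g_i|\leq c$ for $i\leq k$, and then that $|\g_k-G\e|\leq c(\theta^2+\delta_0)$. As long as $u_k\leq2\alpha_k\theta$, \eqref{ueq} also gives $|\f_k-G\e|\leq c(\theta^2+\delta_0)$. Now
$$\ln\frac{u_k(t)}{\alpha_k\theta(t)}=\int_0^t\left[|\f_k|^2-G^2-|\bd_k|^2-(u_k^{2\gamma-2}-\kappa)\right]ds.$$
Since $\theta'\geq\lambda\theta$, we have $\int_0^{T_0}\theta^\sigma ds\leq L^{-\sigma}/(\sigma\lambda)$ for each $\sigma>0$. Moreover, $\delta_0T$ is negligible, and \eqref{dk} applies because $s_{k-1}\geq T_0$. Thus, as long as $u_k\leq2\alpha_k\theta$, both the displayed integral and $\mathcal{I}_k(t)$ tend to zero as $L\to\infty$, uniformly in $k$ and $t$. The claim for the index $k$ follows by continuity.
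\end{proof}

\begin{clm}\label{ignite}
One of the first $J$ needles fires.
\end{clm}
\begin{proof}
Suppose not. Then $s_J=T_1$, and $u_k^3\leq1+3\Gamma_J$ on $[0,T_1]$ for $k\leq J$. Put $\rho_k=(Y_k-z_k)^+$. We construct times $T_0=t_1\leq\cdots\leq t_{J+1}=T_0+O(\ln L)$ such that, for $k\leq J$,
\begin{equation}\label{ind}
\|\rho_k\|_{2,(t_k,T_1)}\ \mbox{ is negligible},\qquad u_k\geq\sigma_k\ \mbox{ on $[t_{k+1},T_1]$.}
\end{equation}
The first statement holds for $k=1$ by \eqref{chain}. Assume it for some $k\leq J$. Then
\begin{equation}\label{ylow}
y_k^2\geq z_k^2\geq Y_k^2-2Y_k\rho_k,\qquad2Y_k\int_{t_k}^{T_1}\rho_k\,dt\leq\ln2.
\end{equation}
By \eqref{ueq}, on any interval $[t,t']\subset[t_k,T_1]$ where $u_k\leq2\sigma_k$ we have
$$u_k(t')\geq\frac12e^{\nu_k(t'-t)}u_k(t).$$
Claim \ref{wait} gives $u_k(T_0)\geq\frac1{2L}$, and $u_k'\geq-u_k$ whenever $u_k\leq1$. So $u_k(t_k)\geq\frac1{2L}e^{-(t_k-T_0)}$. Consequently, $u_k\geq2\sigma_k$ at some time before a suitable $t_{k+1}=t_k+O(\ln L)$, and afterwards $u_k$ cannot fall below $\sigma_k$. This is the second statement in \eqref{ind}. If $k<J$, then on $[t_{k+1},T_1]$
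$$\rho_{k+1}\leq(1+u_k^2)\rho_k+\left|z_{k+1}-(1+u_k^2)z_k\right|.$$
Since $u_k$ is bounded by a power of $L$, \eqref{chain} gives the first statement for $k+1$.

Recall that $\tau=\sqrt L/R$ is much larger than $\ln L$. From \eqref{ind}, \eqref{ylow}, and \eqref{jdef} we conclude that
$$\Gamma_J\geq\mathcal{I}_J(T_1)\geq\sigma_J\int_{t_{J+1}}^{T_1}y_J^2\,dt\geq\frac12\sigma_JY_J^2\tau>RQ^J\tau=\Gamma_J,$$
which is absurd.
\end{proof}

\begin{clm}\label{spread}
If the $k$-th needle fires, then $\max_{[T_0,s_k]}u_k>M_k$, and the next needle fires as well.
\end{clm}
\begin{proof}
All integrals below are taken over $(T_0,s_k)$. By \eqref{ueq} and \eqref{dk},
$$\int|\bd_k|^2(1+u_k+u_k^3)dt\leq c\beta^2\Gamma_k\leq\frac{\Gamma_k}4.$$
Also $\mathcal{I}_k(T_0)\leq1\leq\Gamma_k/4$. Since $y_k^2u_k=u_k'+u_k^{2\gamma-1}$, the equality $\mathcal{I}_k(s_k)=\Gamma_k$ implies
\begin{align}
\frac{\Gamma_k}2&\leq\int\left[y_k^2(u_k+u_k^3)+u_k^{2\gamma-2}\right]dt\nonumber\\
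&\leq u_k(s_k)+\frac13u_k(s_k)^3+\int\left(u_k^{2\gamma-2}+u_k^{2\gamma-1}+u_k^{2\gamma+1}\right)dt.\label{cubic}
\end{align}
The quantity that drives the next needle has one more power of $u_k$:
\begin{equation}\label{quartic}
\int y_k^2u_k^4\,dt\geq\mathcal{J}-1,\qquad\mbox{where}\quad\mathcal{J}=\frac14u_k(s_k)^4+\int u_k^{2\gamma+2}dt.
\end{equation}
In \eqref{cubic} we treat separately the cases $u_k\leq M_k$ and $u_k>M_k$. Since $\tau\geq1$ and $M_k\geq1$, this gives
$$\Gamma_k\leq10\tau M_k^{2\gamma+1}+\frac{12\mathcal{J}}{M_k}=\frac{\Gamma_k}2+\frac{12\mathcal{J}}{M_k},$$
and the last term can be omitted if $u_k\leq M_k$ throughout $[T_0,s_k]$. Therefore $\max_{[T_0,s_k]}u_k>M_k$ and $\mathcal{J}\geq M_k\Gamma_k/24$.

Suppose that the next needle does not fire, so that $s_{k+1}=s_k$. By \eqref{chain} and \eqref{quartic},
$$\int y_{k+1}^2\,dt\geq\int z_{k+1}^2\,dt\geq\frac18\int y_k^2u_k^4\,dt-100\beta^2\geq\frac{M_k\Gamma_k}{192}-1.$$
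On the other hand, $\mathcal{I}_{k+1}(s_k)\leq\Gamma_{k+1}$ gives $\ln u_{k+1}(s_k)\leq\Gamma_{k+1}$ and $\int u_{k+1}^{2\gamma-2}dt\leq\Gamma_{k+1}+\tau$. Claim \ref{wait} gives $u_{k+1}(T_0)\geq\delta_{k+1}^{k+1}/(2L)$. Hence, by \eqref{ueq},
$$\int y_{k+1}^2\,dt=\ln\frac{u_{k+1}(s_k)}{u_{k+1}(T_0)}+\int u_{k+1}^{2\gamma-2}dt\leq(k+3)\Gamma_{k+1}+\ln(2L)+\tau\leq(k+4)Q\Gamma_k.$$
The two bounds contradict \eqref{mk}.
\end{proof}

By Claims \ref{ignite} and \ref{spread}, every needle with $k\geq J$ fires. Claims \ref{transfer} and \ref{spread} then show that $\|\m\|_{\infty,\ot}\geq M_k/2$ for all such $k$. Since $M_k\to\infty$, the solution is not bounded. This contradiction proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{main}--\ref{limit}}\label{sec4}
The system is invariant under rigid motions, so we are free to choose the direction $\e$.

\begin{proof}[Proof of Theorem \ref{main}]
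Fix $\lambda'\in(\lambda,\lambda_*)$. Choose $P_1\in\Omega$ and $G_0>0$ with
$$\lambda'+\kappa<G_0^2<|\nabla p_*(P_1)|^2,$$
and let $\e$ be the direction of $\nabla p_*(P_1)$. Take $\m_0=\bphi_L$, with $J$ as in Proposition \ref{trigger}. For any bounded solution, $h_1-p_*$ is harmonic in $\Omega$ and equals $-V_1$ on $\partial\Omega$. By Lemma \ref{screen} and the maximum principle, it is $O(\ell_1)$ in $\Omega$, and hence in the $C^2$ norm on a fixed ball around $P_1$. Thus every bounded solution satisfies \eqref{outer}, with $C_0$ independent of $L$. By Proposition \ref{trigger}, $\bphi_L$ is a blow-up datum with time $L/\lambda'$ for all large $L$.

Now put $L=\frac{\lambda'}\lambda\ln\frac1\ve$. Since $\lambda'>\lambda$, \eqref{small} gives $\|\bphi_L\|_{C^n(\oo)}\leq\ve$ for small $\ve$. A strong solution is a bounded solution, so $T^*\leq T$, and \eqref{crit} comes from Proposition \ref{local}.
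\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
Let $\lambda_*>0$. Theorem \ref{main} gives $\limsup\mathcal{T}(\ve)/\ln\frac1\ve\leq1/\lambda_*$. The last part of Proposition \ref{local} gives $\mathcal{T}(\ve)\geq\frac1\lambda\ln\frac1\ve-c(\lambda)$ for every $\lambda>\lambda_*$ and all small $\ve$. If $\lambda_*<0$, apply that proposition with $\lambda=0$.
\end{proof}

The other two theorems need a compactness result which uses no derivative of $\m$ in $x$. We show that oscillations cannot be created. The method of propagating a defect measure is borrowed from Lions and Masmoudi \cite{LM}.

\begin{lemma}\label{compact}
Let $D_n\geq0$, $D_n\to0$, and $\m_{0,n}\to\m_0$ in $\mathbb{X}$. Let $(\m_n,p_n)$ be a weak solution (if $D_n>0$) or a bounded solution (if $D_n=0$) in $\ot$ with these data. If $|\m_n|\leq M$ for all $n$, then a subsequence converges in $L^2(\ot)$ to a bounded solution with datum $\m_0$.
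\end{lemma}
\begin{proof}
Here the constants may depend on $M$ and $T$. Let $\f_n=(\m_n\cdot\nabla p_n)\nabla p_n-\F(\m_n)$. By Lemma \ref{ell}(ii), $\f_n$ is bounded in $L^\infty(0,T;L^{s/2}(\Omega))$ for some $s>2$. From \eqref{energy} or (D3), $\|\m_n(t)-\m_n(t')\|_{1,\Omega}\leq c|t-t'|^{1/2}$. Lemma \ref{ell}(ii),(iii) then show that the $p_n$ are equicontinuous in time with values in $W_0^{1,2}(\Omega)$. Passing to a subsequence, we have $\f_n\rightharpoonup\overline{\f}$ in $L^{s/2}(\ot)$ and, for every $t$,
$$p_n\rightharpoonup p\ \mbox{ in $W_0^{1,2}(\Omega)$},\qquad\m_n\rightharpoonup\m,\quad|\m_n|^2\rightharpoonup|\m|^2+\Theta\ \mbox{ weakly-$*$ in $L^\infty(\Omega)$.}$$
The function $\Theta\geq0$ is the weak limit of $|\m_n-\m|^2$. We shall prove that it vanishes.

Fix $\varphi\in C_c^\infty(\Omega)$, $\varphi\geq0$, and a time $t$. Put $\pi_n=p_n-p$, $\mathcal{A}_n=I+\m_n\otimes\m_n$, and $\mathcal{A}=I+\m\otimes\m$. Testing the equation for $p_n$ with $\varphi\pi_n$ gives $\io\varphi\mathcal{A}_n\nabla p_n\cdot\nabla\pi_n\,dx\to0$. By weak convergence, $\io\varphi\mathcal{A}\nabla p\cdot\nabla\pi_n\,dx\to0$ as well. Subtract, and use $\mathcal{A}_n\geq I$, to obtain
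\begin{equation}\label{def1}
\limsup_{n\to\infty}\io\varphi|\nabla\pi_n|^2dx\leq\limsup_{n\to\infty}\io\varphi|(\mathcal{A}_n-\mathcal{A})\nabla p|^2dx\leq4M^2\io\varphi|\nabla p|^2\Theta\,dx.
\end{equation}
Next, test the equation for $\m_n$ with $\varphi\m_n$:
$$\io\varphi|\m_n(t)|^2dx\leq\io\varphi|\m_{0,n}|^2dx+\int_0^t\io\left(2\varphi\,\m_n\cdot\f_n+D_n^2|\m_n|^2\Delta\varphi\right)dxdt'.$$
The limit satisfies $\m(t)=\m_0+\int_0^t\overline{\f}\,dt'$, so that $|\m(t)|^2=|\m_0|^2+2\int_0^t\m\cdot\overline{\f}\,dt'$. Let $\f=\mnp\nabla p-\F(\m)\in L^1(\ot)$. Since $\m_n-\m\rightharpoonup0$, the last two relations give
$$\io\varphi\,\Theta(t)\,dx\leq2\limsup_{n\to\infty}\int_0^t\io\varphi\,(\m_n-\m)\cdot(\f_n-\f)\,dxdt'.$$
By \eqref{mono} and the bound $M$,
$$(\m_n-\m)\cdot(\f_n-\f)\leq c\left(|\nabla p|^2|\m_n-\m|^2+|\nabla\pi_n|^2\right).$$
Insert \eqref{def1}, using Fatou's lemma in time. As $\varphi$ is arbitrary, we arrive at
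$$\Theta(x,t)\leq c\int_0^t|\nabla p(x,t')|^2\,\Theta(x,t')\,dt'\quad\mbox{a.e. in $\ot$.}$$
For a.e. $x$ we have $|\nabla p(x,\cdot)|^2\in L^1(0,T)$, so Gronwall's inequality gives $\Theta=0$. Thus $\m_n\to\m$ in $L^2(\ot)$, and $\nabla p_n\to\nabla p$ in $L^2(0,T;L^2_{\textup{loc}}(\Omega))$ by \eqref{def1}. Consequently $\overline{\f}=\f$, and we can pass to the limit in \eqref{e1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $\overline{\m}\in C_c^\infty(\Omega)$. We place a chain next to the boundary, where the direction of the pressure gradient and a lower bound for its size are known for every solution.

Take $x_0\in\partial\Omega$ with $S(x_0)>0$, and let $\e$ be the inner normal there. Choose $\rho>0$ so that $\overline{\m}=0$ and $S\geq S(x_0)/2$ in $O=\Omega\cap B_\rho(x_0)$. Choose $r>0$ so that $B^*=B_r(x_0+r\e)\subset O$. Set
$$G_0=\frac{rS(x_0)}{4N},\qquad P_1=x_0+\delta_0\e,\qquad\m_0=\overline{\m}+\bphi_L.$$
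Then $B_{\delta_0}(P_1)\subset B^*$, and \eqref{data} holds.

Consider any bounded solution. We have $-\Delta h_1=S$ in $O$ and $h_1=-V_1$ on $\partial\Omega$. By Lemma \ref{screen}, $V_1$ and its derivatives up to order three are at most $\delta_0^2$ in absolute value outside $B_{\delta_0/2}(P_1)$. Lemma \ref{ell}(i) and the maximum principle give $|h_1|\leq c$ in $O$. By the boundary Schauder estimates for the Laplacian, the $C^2$ norm of $h_1$ on $\oo\cap B_{\rho/2}(x_0)$ is at most $c$. The tangential gradient of $h_1$ at $x_0$ is $O(\delta_0^2)$, and therefore $|(\nabla h_1(P_1,t))^\perp|\leq c\delta_0$.

Since $p\geq0$, we have $h_1\geq-\delta_0^2$ on $\partial B^*$. The comparison principle yields
$$h_1(x,t)\geq\frac{S(x_0)}{4N}\left(r^2-|x-x_0-r\e|^2\right)-\delta_0^2\quad\mbox{in $B^*$.}$$
Hence $h_1(P_1,t)-h_1(x_0,t)\geq2G_0\delta_0-c\delta_0^2$. By Taylor's formula, $\partial_{x_1}h_1(P_1,t)\geq2G_0-c\delta_0\geq G_0$. Thus every bounded solution satisfies \eqref{outer}, with $C_0$ independent of $L$. As $\kappa=0$, Proposition \ref{trigger} applies with $\lambda=G_0^2/2$, and $\overline{\m}+\bphi_L$ is a blow-up datum for all large $L$. By \eqref{small}, these data converge to $\overline{\m}$ in $\mathbb{X}$. This proves the density.

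For $M=1,2,\cdots$, let $\mathbb{B}_M$ be the set of data in $\mathbb{X}$ which admit a solution on $\Omega\times(0,\infty)$ with $|\m|\leq M$. Lemma \ref{compact} with $D_n=0$, together with a diagonal argument in $T$, shows that $\mathbb{B}_M$ is closed. It contains no blow-up datum, so its interior is empty. Therefore $\bigcup_M\mathbb{B}_M$ is of the first category.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
If the conclusion failed, there would be a sequence $D_n\to0$ along which $\|\m_{D_n}\|_{\infty,\ot}$ is bounded. Lemma \ref{compact} would then produce a bounded solution in $\ot$ with datum $\m_0$, contrary to the assumption.
\end{proof}

\end{document}
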